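\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}[1]{\dot B^{#1}_{2,1}}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bL}{\mathbb L}
\newcommand{\dt}{\frac{d}{dt}}

\begin{document}

\title[The compressible Oldroyd-B model without stress diffusion]
{A short proof of global well-posedness and decay for the compressible
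Oldroyd-B model without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao, Li, Liang and Zhai {\it [arXiv:2408.15812]} constructed small global
solutions of the compressible Oldroyd-B model without stress diffusion in
dimensions $d=2,3$. They obtained algebraic decay in Besov spaces on $\R^d$
and exponential decay in $H^3(\T^d)$. We give a short, self-contained proof of
both results. Once the gradients of the transported quantities are counted as
unknowns, a single energy inequality holds at all frequencies and the
nonlinear terms can be estimated together. The global bound and the decay
rates both follow from this inequality. On the torus we assume that the
squared sound speed of the equilibrium is positive. The original proof uses
this condition implicitly, and we show that it is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

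\subsection{Model and synopsis of earlier results}
Let $d=2,3$. Without stress diffusion, the compressible Oldroyd-B model reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\qquad \partial_t\eta+\dv(\eta v)=0,\\
&\rho D_tv-\cA v+\nabla\big(P(\rho)+q(\eta)\big)=\dv\tau,\\
&D_t\tau+b\tau=\nabla v\,\tau+\tau(\nabla v)^\top
 +K\eta\big(\nabla v+(\nabla v)^\top\big)-\tau\dv v.
\end{aligned}\right.
\end{equation}
The unknowns are the fluid density $\rho$, the polymer number density $\eta$,
the velocity $v$, and the matrix $\tau$, which is the extra stress minus
$K\eta\,\mathrm{Id}$. We have set
\[
\begin{gathered}
D_t=\partial_t+v\cdot\nabla,\qquad \cA=\mu\Delta+(\lambda+\mu)\nabla\dv,\\
P(\rho)=R\rho^\gamma,\qquad q(\eta)=K(L-1)\eta+\zeta\eta^2.
\end{gathered}
\]
The constants satisfy $R,K,b,\mu>0$, $\gamma>1$, $L,\zeta\ge0$ and
$d\lambda+2\mu\ge0$. In particular $\lambda+\mu\ge0$.

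The model with stress diffusion is due to Barrett, Lu and S\"uli \cite{BLS}.
Its small global solutions were studied by Wang and Wen \cite{WW} in Sobolev
spaces and by Zhai and Li \cite{ZL} in Besov spaces. Without diffusion, Lu and
Pokorn\'y \cite{LP} found weak solutions of a version with scalar stress, and
Liu, Lu and Wen \cite{LLW} treated \eqref{sys} in Sobolev spaces on $\R^3$.
The two theorems below are due to Zhao, Li, Liang and Zhai \cite{ZLLZ}, whose
proofs are the only ones we know. Our purpose is to simplify them.

\subsection{The first main result}
We first consider \eqref{sys} on $\R^d$ near the state
$(\rho,v,\tau,\eta)=(\bar\rho,0,0,0)$, where $\bar\rho>0$. As in \cite{ZLLZ},
the unknown $\rho$ is replaced by the total pressure
\[
n=P(\rho)-P(\bar\rho)+q(\eta).
\]
Fix any integer $k_0$, and write $f^\ell=\sum_{j\le k_0}\Dj f$,
$f^h=f-f^\ell$ and $\Lambda=\sqrt{-\Delta}$. The function spaces are recalled
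in Section \ref{prelim}.

\begin{theorem}\label{thm1}
There are $c_0,C>0$ with the following property. If
\[
\cE_0:=\|(n_0,v_0,\eta_0)^\ell\|_{\B{d/2-1}}+\|\tau_0^\ell\|_{\B{d/2}}
+\|(\Lambda n_0,v_0,\Lambda\tau_0,\Lambda\eta_0)^h\|_{\B{d/2+1}}\le c_0,
\]
then \eqref{sys} has a unique global solution such that
\[
\begin{gathered}
(n,v,\eta)^\ell\in C(\R^+;\B{d/2-1}),\qquad \tau^\ell\in C(\R^+;\B{d/2}),\\
(\Lambda n,v,\Lambda\tau,\Lambda\eta)^h\in C(\R^+;\B{d/2+1}).
\end{gathered}
\]
With all time norms taken over $\R^+$, it satisfies
\begin{equation}\label{bound}
\begin{aligned}
&\|(n,v,\eta)^\ell\|_{\widetilde L^\infty(\B{d/2-1})}
+\|\tau^\ell\|_{\widetilde L^\infty(\B{d/2})}
+\|(\Lambda n,v,\Lambda\tau,\Lambda\eta)^h\|_{\widetilde L^\infty(\B{d/2+1})}\\
&\quad+\|(n,v)^\ell\|_{L^1(\B{d/2+1})}+\|\tau^\ell\|_{L^1(\B{d/2})}\\
&\quad+\|(\Lambda n,\Lambda\tau)^h\|_{L^1(\B{d/2+1})}
+\|v^h\|_{L^1(\B{d/2+3})}\le C\cE_0.
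\end{aligned}
\end{equation}
Suppose also that $(n_0,v_0,\eta_0)^\ell\in\dot B^{-s}_{2,\infty}$ and
$\tau_0^\ell\in\dot B^{1-s}_{2,\infty}$ for some $1-\frac d2<s\le\frac d2$.
Then, with a constant $C_\beta$ depending on these norms,
\begin{equation}\label{decay}
\|\Lambda^\beta(n,v)(t)\|_{L^2}+\|\Lambda^{\beta+1}\tau(t)\|_{L^2}
\le C_\beta(1+t)^{-\frac{\beta+s}2},\qquad -s<\beta\le\tfrac d2-1.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{ZLLZ}, with the endpoint $\beta=\frac d2-1$ added.
In the notation used there, $b=A_0/(2\lambda_1)$, $\beta_1=\beta$,
$\beta_2=\beta+1$, and $\mathbf u$ is a fixed multiple of $v$.
\end{remark}

\subsubsection*{\bf Scheme of the proof of Theorem \ref{thm1}}
The proof in \cite{ZLLZ} has six a priori lemmas, three for low and three for
high frequencies. It uses the Helmholtz decomposition and a different
auxiliary unknown in each regime. The nonlinear terms are estimated one by one
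in both regimes, and again in $\dot B^{-s}_{2,\infty}$.

We work instead with the single vector
\[
U=(n,\eta,v,\nabla n,\nabla\eta,\nabla\tau).
\]
The norm $\cE_0$ is equivalent to the norm of $U(0)$ in
$\B{d/2-1}\cap\B{d/2+1}$. Apart from convection and the term $\tau\nabla^2v$,
every nonlinear term in the equation for $U$ is an entry of $U$ times a
multiplier whose norm is integrable in time. One product law therefore handles
them all, at every regularity we need. For the linear part we use, at all
frequencies, the energy
\[
2\|n\|_{L^2}^2+\|v\|_{L^2}^2+\|v+(\lambda+2\mu)\nabla n\|_{L^2}^2.
\]
The result is inequality \eqref{block}. Its sum over the dyadic blocks gives
\eqref{bound}. Its supremum propagates the negative norm, and \eqref{decay}
follows by interpolation.

The simplification lies in this arrangement; the tools are known. Energies of
this kind go back to Danchin's work on the compressible Navier--Stokes
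equations \cite{D00}; see also \cite{D15} and \cite[Chapter 10]{BCD}. The
field $v+(\lambda+2\mu)\nabla n$ is a linear version of the Bresch--Desjardins
velocity \cite{BD}, and \cite{ZLLZ} uses its potential part at low
frequencies. Deducing decay from a negative norm is the method of Guo and Wang
\cite{GW} and of Xin and Xu \cite{XX}, which \cite{ZLLZ} also follows.

\subsection{The second main result}
On $\T^d=\R^d/\mathbb Z^d$ we consider the model of \cite{LP}, in which $\tau$
is a scalar:
\begin{equation}\label{syst}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\qquad \partial_t\eta+\dv(\eta v)=0,\\
&\rho D_tv-\cA v+\nabla\big(P(\rho)+q(\eta)-\tau\big)=0,\\
&\partial_t\tau+b\tau+\dv(\tau v)=0.
\end{aligned}\right.
\end{equation}
Fix $\bar\rho,\bar\eta>0$ and put $\bar P=P(\bar\rho)$. Define
\[
\kappa(\rho,\eta)=\gamma P(\rho)+\eta q'(\eta),\qquad
\bar\kappa=\kappa(\bar\rho,\bar\eta),
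\]
so that $\bar\kappa/\bar\rho$ is the squared sound speed.

\begin{theorem}\label{thm2}
Assume $\bar\kappa>0$. There are $c_0,c,C>0$ such that, if
\[
\cE_0:=\|(P(\rho_0)-\bar P,v_0,\eta_0-\bar\eta,\tau_0)\|_{H^3}\le c_0,
\qquad \int_{\T^d}\rho_0v_0\,dx=0,
\]
then \eqref{syst} has a unique global solution with
\[
(P-\bar P,v,\eta-\bar\eta,\tau)\in C(\R^+;H^3),\qquad v\in L^2(\R^+;H^4).
\]
It satisfies $\|(v,\tau)(t)\|_{H^3}\le C\cE_0e^{-ct}$ for all $t\ge0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{ZLLZ}, where $b=1$. Taking $Cc_0\le c$ gives the
bound $C_1e^{-C_1t}$ stated there, with $C_1=c$. The condition $\bar\kappa>0$
is automatic if $L\ge1$. It is missing from the statement in \cite{ZLLZ}, but
the proof there uses $\sqrt{q'(\bar\eta)}$ and $1/\sqrt{\bar\kappa}$ as energy
weights. Proposition \ref{necessary} shows that the statement fails when
$\bar\kappa\le0$.
\end{remark}

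\subsubsection*{\bf Scheme of the proof of Theorem \ref{thm2}}
We apply the same energy to second derivatives instead of dyadic blocks. By
Poincar\'e's inequality, $e^{ct}\|\nabla v\|_{H^3}$ is square integrable in
time. Hence $\|\nabla v\|_{H^3}$ is integrable, and a plain transport estimate
bounds the undamped unknown. This replaces the corrected top-order energies of
\cite[Lemma 4.1]{ZLLZ}.

\section{Preliminaries}\label{prelim}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2$. The notation $f\lesssim g$ means $f\le Cg$, and $f\approx g$
means $f\lesssim g\lesssim f$. Constants never depend on time, on the dyadic
index, or on the truncation parameter $N$ introduced below.

\subsection{Littlewood--Paley decomposition and Besov spaces}
Let $f_j=\Dj f$, $j\in\mathbb Z$, be the usual homogeneous dyadic blocks, with
spectrum in $\{\frac34 2^j\le|\xi|\le\frac83 2^j\}$; see
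\cite[Chapter 2]{BCD}. Bernstein's inequalities state that
\[
\|\nabla f_j\|\approx2^j\|f_j\|,\qquad
\|f_j\|_{L^r}\lesssim2^{jd(1/p-1/r)}\|f_j\|_{L^p}\quad(1\le p\le r\le\infty).
\]
Let $\mathcal S'_h$ be the space of tempered distributions $f$ such that
$f-\sum_{j\ge k}f_j\to0$ in $L^\infty$ as $k\to-\infty$. It contains $L^p$ for
$p<\infty$. The space $\dot B^\sigma_{2,r}$ consists of the
$f\in\mathcal S'_h$ with $(2^{j\sigma}\|f_j\|)_j\in\ell^r$, and
$\|f\|_{\widetilde L^\infty(\B\sigma)}=\sum_j2^{j\sigma}\sup_t\|f_j(t)\|$.
With $s$ as in Theorem \ref{thm1}, we abbreviate
\[
X=\B{d/2-1}\cap\B{d/2+1},\qquad M=\B{d/2}\cap\B{d/2+1},\qquad
S=\dot B^{-s}_{2,\infty}.
\]
Thus $\|f\|_X=\sum_j\omega_j\|f_j\|$ with
$\omega_j=2^{j(d/2-1)}+2^{j(d/2+1)}$. Bernstein's inequalities give
$X\hookrightarrow M\hookrightarrow W^{1,\infty}$ and $X\hookrightarrow L^4$.

\subsection{Analysis tools}
The following estimates are classical \cite[Chapter 2]{BCD}. We include a
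proof because endpoint indices occur.

\begin{lemma}\label{tools}
For $f,g,v\in\bigcap_kH^k(\R^d)$ we have
\begin{gather}
\|fg\|_V\lesssim\|f\|_V\|g\|_M\qquad\text{for }V\in\{M,X,S\},\label{prod}\\
\begin{aligned}
\sum_j\omega_j\|[\Dj,v\cdot\nabla]f\|&\lesssim\|\nabla v\|_M\|f\|_X,\\
\sup_j2^{-js}\|[\Dj,v\cdot\nabla]f\|&\lesssim\|\nabla v\|_M\|f\|_S.
\end{aligned}\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
Write $f=\sum_kf_k$. If $|j-k|\le2$, then
\[
\|\Dj(gf_k)\|\lesssim\|g\|_{L^\infty}\|f_k\|,\qquad
\|[\Dj,v\cdot\nabla]f_k\|\lesssim\|\nabla v\|_{L^\infty}\|f_k\|.
\]
The second bound follows by writing $\Dj$ as a convolution and using
$|v(x)-v(y)|\le\|\nabla v\|_{L^\infty}|x-y|$. These terms are acceptable at
any regularity.

Now let $|j-k|\ge3$ and $m=\max(j,k)$. Then $\Dj f_k=0$, and only the $g_i$
with $|i-m|\le2$ contribute to $\Dj(gf_k)$. Put
$a_m(g)=2^{md/2}\sum_{|i-m|\le2}\|g_i\|$, so that
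$\sum_ma_m(g)\lesssim\|g\|_{\B{d/2}}$. Apply Bernstein's inequality to $f_k$
(from $L^2$ to $L^\infty$) if $k<j$, and to $\Dj$ (from $L^1$ to $L^2$) if
$k>j$. This gives
\begin{align*}
\|\Dj(gf_k)\|&\lesssim a_m(g)\,2^{-|j-k|d/2}\|f_k\|,\\
\|[\Dj,v\cdot\nabla]f_k\|=\|\Dj(v\cdot\nabla f_k)\|
&\lesssim a_m(\nabla v)\,2^{k-m}\,2^{-|j-k|d/2}\|f_k\|.
\end{align*}
At regularity $\sigma$, the sequence $(2^{k\sigma}\|f_k\|)_k$ is therefore
multiplied by the matrix with entries
\[
a_j2^{-(j-k)(\sigma_*-\sigma)}\quad(j>k),\qquad
a_k2^{-(k-j)(d/2+\sigma)}\quad(j<k).
\]
Here $\sigma_*=\frac d2$ for the product and $\sigma_*=\frac d2+1$ for the
commutator. The sums over $j$ are $O(\sum a_m)$ if
$-\frac d2<\sigma\le\sigma_*$, which gives the bounds in $\B\sigma$. The sums
over $k$ are $O(\sum a_m)$ if $-\frac d2\le\sigma<\sigma_*$, which gives the
bounds in $\dot B^\sigma_{2,\infty}$. Only the product in $\B{d/2+1}$ remains.
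For it, apply the case $\sigma=\frac d2$ to $\nabla(fg)=f\nabla g+g\nabla f$.
\end{proof}

In particular $M$ is a Banach algebra, as is $H^2(\T^d)$. Let $V$ be either
space and let $G$ be real analytic near the origin. Summing the Taylor series
of $G$ gives
\begin{equation}\label{analytic}
\|G(f)g\|_V\lesssim\|g\|_V\qquad\text{when $\|f\|_V$ is small enough.}
\end{equation}

\section{The proof of Theorem \ref{thm1}}

\subsection{The proof of the global well-posedness}
Subsections \ref{reform}, \ref{energy} and \ref{limit} cover both \eqref{sys}
on $\R^d$ and \eqref{syst} on $\T^d$. On $\R^d$ we put $\bar\eta=0$, so that
$\bar\kappa=\gamma P(\bar\rho)>0$. On $\T^d$ we read $\dv\tau$ as
$\nabla\tau$.

\subsubsection{Reformulation and truncation}\label{reform}
Take $\bar\rho$, $\bar\kappa$ and $\sqrt{\bar\kappa/\bar\rho}$ as the units of
density, stress and velocity, keeping the unit of length. This only multiplies
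$R$, $K$, $\zeta$, $b$ and $(\mu,\lambda)$ by positive constants, so we may
assume $\bar\rho=\bar\kappa=1$. Set
\[
n=P(\rho)+q(\eta)-P(1)-q(\bar\eta),\qquad \theta=\eta-\bar\eta-\bar\eta n,
\qquad z=(n,\theta,\tau).
\]
On $\R^d$ we simply have $\theta=\eta$. Similar combinations isolate the
undamped mode in \cite{HL,LNW}. The pair $(P,\eta)$ is a polynomial function
of $(n,\theta)$, and conversely. Hence $\rho$ is analytic in $(n,\theta)$ near
the origin. Given the equation for $\eta$, the equation for $\rho$ is
equivalent to $D_tn+\kappa\dv v=0$. Both systems thus become
\begin{equation}\label{S}
\left\{\begin{aligned}
&D_tn+\dv v=g_1\dv v,\\
&D_t\theta=g_2\dv v,\\
&D_t\tau+b\tau=B(z,\nabla v),\\
&D_tv-\cA v+\nabla n-\dv\tau=g_3(\cA v-\nabla n+\dv\tau).
\end{aligned}\right.
\end{equation}
Here $B$ is bilinear with constant coefficients. The functions $g_1=1-\kappa$,
$g_2=\bar\eta\kappa-\eta$ and $g_3=\rho^{-1}-1$ are analytic in $(n,\theta)$
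and vanish at the origin. We abbreviate \eqref{S} as
$\partial_tZ+\bL Z=\cN(Z)$, where $Z=(z,v)$ and $\bL$ is the linear part.

Let $J_N$ be the orthogonal projection onto the frequencies
$N^{-1}\le|\xi|\le N$ on $\R^d$, or $|\xi|\le N$ on $\T^d$. We estimate the
solutions of Friedrichs' approximation
\begin{equation}\label{SN}
\partial_tZ+\bL Z=J_N\cN(Z),\qquad Z(0)=J_NZ_0.
\end{equation}
On $J_NL^2$ all the Besov and Sobolev norms we use are equivalent. So
\eqref{SN} is an ordinary differential equation in $J_NL^2$, and its solution
continues as long as one of these norms stays bounded and
$\|(n,\theta)\|_{L^\infty}$ stays small.

Put
\[
U=(n,\theta,v,\nabla z),\qquad Y=(\nabla v,\nabla^2v,\nabla n,\nabla\tau).
\]
Differentiate the equations for $z$ once. The nonlinear part of $\partial_tU$
is then $J_N(F-v\cdot\nabla U)$, where $F$ collects the right-hand sides of
\eqref{S} for $n,\theta,v$, the gradients of those for $z$, and the terms
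$-\partial_iv\cdot\nabla z$. Each $g_i$ can be written as $nG_1+\theta G_2$
with $G_1,G_2$ analytic. By the chain rule, every entry of $F$ is therefore a
finite linear combination of terms
\begin{equation}\label{F}
G(n,\theta)\,U\,Y\qquad\text{and}\qquad\tau\,\nabla^2v.
\end{equation}
Here $G$ is analytic, and each other factor stands for one of its entries.

\subsubsection{The energy inequalities}\label{energy}
Let $Q=\Dj$ on $\R^d$ and $Q=\nabla^2$ on $\T^d$. With
$\nu=\lambda+2\mu\ge\mu$ and $w=v+\nu\nabla n$, define
\begin{align*}
E_Q^2&=2\|Qn\|^2+\|Qv\|^2+\|Qw\|^2\approx\|Q(n,\nabla n,v)\|^2,\\
\cR_Q&=\|QF\|+\|[Q,v\cdot\nabla]U\|+\|\dv v\|_{L^\infty}\|QU\|.
\end{align*}
The norms we differentiate are locally Lipschitz in $t$, and their derivatives
vanish almost everywhere on their zero sets. We may therefore divide
differential inequalities by them. The results hold for almost every $t$.

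\begin{lemma}\label{lin}
Solutions of \eqref{SN} satisfy
\begin{gather}
\frac12\dt E_Q^2+\mu\|\nabla Q(n,v)\|^2
 \le CE_Q\big(\|Q\nabla\tau\|+\cR_Q\big),\label{e1}\\
\frac12\dt\|Qv\|^2+\mu\|\nabla Qv\|^2
 \le C\|Qv\|\big(E_Q+\|Q\nabla\tau\|+\cR_Q\big),\label{e2}\\
\dt\|Q\nabla\tau\|+b\|Q\nabla\tau\|\le C\cR_Q,\qquad
\dt\|Q(\theta,\nabla\theta)\|\le C\cR_Q.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be a fixed linear combination of entries of $U$, and $F_f$ the same
combination of entries of $F$. Since $J_NQf=Qf$, the nonlinear terms
contribute to $\frac12\dt\|Qf\|^2$ the amount
\[
\big\langle QF_f-[Q,v\cdot\nabla]f+\tfrac12(\dv v)Qf,\;Qf\big\rangle
\le C\cR_Q\|Qf\|.
\]
It remains to treat the linear system, and we drop $Q$ from the notation. Then
\eqref{e3} is immediate, and \eqref{e2} follows from
$\langle\cA v,v\rangle\le-\mu\|\nabla v\|^2$. For \eqref{e1}, the linear
equations are
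\begin{gather*}
\partial_tn=-\dv v,\qquad \partial_tv=\cA v-\nabla n+\dv\tau,\\
\partial_tw=\mu(\Delta v-\nabla\dv v)-\nabla n+\dv\tau.
\end{gather*}
Test them with $2n$, $v$ and $w$. The terms $\langle\nabla n,v\rangle$ cancel.
The field $\Delta v-\nabla\dv v$ is divergence free, hence orthogonal to
$\nabla n$. We get
\[
\frac12\dt E^2=\langle\cA v,v\rangle-\nu\|\nabla n\|^2
-\mu\big(\|\nabla v\|^2-\|\dv v\|^2\big)+\langle\dv\tau,v+w\rangle.
\]
Since $\|\dv v\|\le\|\nabla v\|$ by Plancherel's theorem, \eqref{e1} follows.
\end{proof}

\subsubsection{The estimate of the nonlinear terms}
We now work on $\R^d$ and write $E_j,\cR_j$ for $E_Q,\cR_Q$. Set
\[
\cE=\|U\|_X,\qquad
\cD=\|(n,\nabla n,v,\nabla^2v)\|_{\B{d/2+1}}+\|\nabla\tau\|_X.
\]
Comparing weights on each block shows that $\cE(0)\lesssim\cE_0$. It also
shows that the left side of \eqref{bound} is equivalent to
$\sum_j\omega_j\sup_t\|U_j\|+\int_0^\infty\cD\,dt$, and that
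\begin{equation}\label{weights}
\|(Y,\tau)\|_M+\|\nabla^2v\|_X\lesssim\cD,\qquad \|z\|_M\lesssim\cE,\qquad
\|\nabla^2v\|_S\lesssim\|v\|_S+\cE.
\end{equation}
The last bound uses $2-s<\frac d2+1$.

\begin{lemma}\label{nonlin}
If $\cE$ is small enough, then
\[
\sum_j\omega_j\cR_j\lesssim\cE\cD,\qquad
\sup_j2^{-js}\cR_j\lesssim(\|U\|_S+\cE)\cD.
\]
\end{lemma}

\begin{proof}
For $V=X$ or $V=S$, \eqref{F}, \eqref{prod} and \eqref{analytic} give
\[
\|F\|_V\lesssim\|U\|_V\|Y\|_M+\|\tau\|_M\|\nabla^2v\|_V.
\]
By \eqref{comm}, the other two terms of $\cR_j$ contribute at most
$C\|\nabla v\|_M\|U\|_V$. Now use \eqref{weights}.
\end{proof}

\subsubsection{The global bound}
Let $m_j=\min(1,4^j)$. Then $\|\nabla(n_j,v_j)\|^2\gtrsim m_jE_j^2$. Dividing
\eqref{e1} by $E_j$ and \eqref{e2} by $\|v_j\|$, we get
\begin{align*}
\dt E_j+cm_jE_j&\le C\big(\|\nabla\tau_j\|+\cR_j\big),\\
\dt\|v_j\|+c4^j\|v_j\|&\le C\big(E_j+\|\nabla\tau_j\|+\cR_j\big).
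\end{align*}
Let $W=(n,\nabla n,v,\nabla\tau)$. For a small fixed $\varepsilon>0$, put
\[
\cL_j=E_j+\varepsilon m_j\|v_j\|+\varepsilon^{-1}\|\nabla\tau_j\|
\approx\|W_j\|.
\]
Add the two inequalities above and the first one in \eqref{e3}, with these
weights. The terms $C\varepsilon m_jE_j$ and $C\|\nabla\tau_j\|$ are absorbed
on the left. Hence, for every $j\in\mathbb Z$,
\begin{equation}\label{block}
\dt\cL_j+c\big(m_jE_j+m_j4^j\|v_j\|+\|\nabla\tau_j\|\big)\le C\cR_j.
\end{equation}
Together with the second inequality in \eqref{e3}, this gives
\begin{equation}\label{Uj}
\sup_{[0,t]}\|U_j\|\lesssim\|U_j(0)\|+\int_0^t\cR_j\,dt'.
\end{equation}

Suppose that $\cE\le\delta$ on $[0,T]$, and let
$\cL=\sum_j\omega_j\cL_j\approx\|W\|_X$. Since
$\omega_jm_j\approx2^{j(d/2+1)}$, summing \eqref{block} and using Lemma
\ref{nonlin} gives $\dt\cL+c\cD\le C\delta\cD$. We fix $\delta$ so small that,
with a new $c>0$,
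\begin{equation}\label{lyap}
\dt\cL+c\cD\le0.
\end{equation}
Thus $\int_0^T\cD\,dt\lesssim\cE_0$. Summing \eqref{Uj} and using Lemma
\ref{nonlin} again, we obtain
\begin{equation}\label{global}
\sum_j\omega_j\sup_{[0,T]}\|U_j\|+\int_0^T\cD\,dt\le C_0\cE_0.
\end{equation}
Choose $c_0$ so that $\cE(0)<\delta$ and $C_0c_0<\delta$. By continuity, $\cE$
never reaches $\delta$. The solution of \eqref{SN} is therefore global, and
\eqref{lyap} and \eqref{global} hold on $\R^+$.

\subsubsection{Existence and uniqueness}\label{limit}
A bound for $\|U\|_X$ on $\R^d$, or for $\|Z\|_{H^3}$ on $\T^d$, gives a bound
for
\begin{equation}\label{soft}
\|Z\|_{W^{1,\infty}}+\|U\|_{L^4}+\|\nabla v\|_{H^1}.
\end{equation}
For small $(n,\theta)$, this in turn bounds $\cN(Z)$ in $L^2$. Indeed,
$v\cdot\nabla z$ and $g_3\nabla z$ are products of two $L^4$ functions. Every
other term is a bounded function times $\nabla v$ or $\nabla^2v$.

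\smallskip\noindent\emph{Passage to the limit.}
Denote the solution of \eqref{SN} by $Z^N$. Uniformly in $N$ and $t$, $Z^N$ is
bounded in $W^{1,\infty}$ and $\partial_tZ^N$ in $L^2+L^\infty$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $(t,x)$
to some $Z$, with $Z(0)=Z_0$. The expression $\cN(Z)$ is linear in
$(\nabla Z,\nabla^2v)$, with coefficients continuous in $Z$. Hence
$\cN(Z^N)\to\cN(Z)$ weakly-$*$ in $L^\infty(\R^+;L^2)$. As the projections
$J_N$ tend strongly to the identity, $Z$ solves \eqref{S}.

On $\R^d$ we have $\Dj U^N(t)\to\Dj U(t)$ pointwise, so \eqref{global} passes
to the limit by Fatou's lemma. Also $Z(t)\in\mathcal S'_h$, because
$(n,\theta,v)(t)\in L^4$ and, by the equation, $\tau(t)-e^{-bt}\tau_0\in L^2$.
This proves \eqref{bound}. The equation shows that each $U_j$ is Lipschitz in
time with values in $L^2$. By \eqref{global}, $\sum_jU_j$ converges in $X$
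uniformly in time. Hence $U\in C(\R^+;X)$, which is the continuity asserted in
Theorem \ref{thm1}.

\smallskip\noindent\emph{Uniqueness.}
Let $\widetilde Z$ be another solution in the stated class, and put
$Z^*=\widetilde Z-Z$. By continuity, it suffices to show that $Z^*(t_0)=0$
implies $Z^*=0$ on a short interval $I=[t_0,t_1]$. On such an interval
$\widetilde Z$ is small in $L^\infty$ and its norms \eqref{soft} are bounded.
In particular $\widetilde\rho^{-1}$ is Lipschitz in $x$ and at least
$\frac12$.

We first check that $Z^*\in L^\infty(I;H^2)$. Only the low frequencies on
$\R^d$ need an argument. The operator $\bL$ is uniformly bounded on the blocks
$j\le0$, so Gronwall's lemma gives
\[
\|Z^*_j(t)\|\lesssim\int_I\|\Dj(\cN(\widetilde Z)-\cN(Z))\|\,dt'
\qquad(j\le0,\ t\in I).
\]
The right side is square summable in $j$, which proves the claim.

Subtracting the equations, we find the pointwise relations
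\begin{align*}
(\partial_t+\widetilde v\cdot\nabla)z^*&=O\big(|Z^*|+|\nabla v^*|\big),\\
(\partial_t+\widetilde v\cdot\nabla)v^*
&=\widetilde\rho^{-1}(\cA v^*-\nabla n^*+\dv\tau^*)
+O\big((1+|\nabla^2v|)|Z^*|\big).
\end{align*}
Test with $Z^*$, and integrate by parts once in the term containing
$\widetilde\rho^{-1}$:
\[
\dt\|Z^*\|^2+\mu\|\nabla v^*\|^2
\le C\|Z^*\|\,\|\nabla v^*\|+C\big(1+\|\nabla^2v\|_{L^\infty}\big)\|Z^*\|^2.
\]
Since $\|\nabla^2v\|_{L^\infty}\lesssim\cD\in L^1(I)$, Young's inequality and
Gronwall's lemma give $Z^*=0$ on $I$.

\subsection{The proof of the decay rates}
We again work with \eqref{SN}. The additional hypothesis says that
$A:=\|U_0\|_S+\cE_0$ is finite, and we may assume $A>0$. By \eqref{Uj} and
Lemma \ref{nonlin},
\[
\|U(t)\|_S\lesssim A+\int_0^t(\|U\|_S+\cE)\,\cD\,dt'.
\]
Gronwall's lemma and \eqref{global} yield $\|U(t)\|_S\lesssim A$. Hence
\begin{equation}\label{low}
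\sum_{2^j<r}2^{j\beta}\|W_j\|\lesssim Ar^{\beta+s}
\qquad(\beta>-s,\ 0<r\le1).
\end{equation}
Let $a=s+\frac d2-1>0$. We have $\|W\|_{\B{d/2+1}}\lesssim\cD$, and
$\omega_j\le2r^{-2}2^{j(d/2+1)}$ when $2^j\ge r$. With \eqref{low} for
$\beta=\frac d2-1$, this gives
\[
\cL\le C_2\big(Ar^a+r^{-2}\cD\big)\qquad(0<r\le1).
\]
Enlarge $C_2$ so that $\cL\le C_2A$, and choose $r^a=\cL/(2C_2A)$. Then
$\cD\gtrsim\cL(\cL/A)^{2/a}$. By \eqref{lyap}, $y=\cL/A$ satisfies
$y'+cy^{1+2/a}\le0$ and $y(0)\le C_2$. Therefore
\[
\cL(t)\lesssim A(1+t)^{-a/2}.
\]
Finally, let $-s<\beta\le\frac d2-1$ and use \eqref{low} with
$r=(1+t)^{-1/2}$:
\[
\|W(t)\|_{\B\beta}\lesssim Ar^{\beta+s}+r^{\beta+1-d/2}\cL(t)
\lesssim A(1+t)^{-\frac{\beta+s}2}.
\]
This bound passes to the limit $N\to\infty$ by Fatou's lemma. Since $W$
contains $n$, $v$ and $\nabla\tau$, and $\B0\hookrightarrow L^2$, we obtain
\eqref{decay}. Theorem \ref{thm1} is proved. \qed

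\section{The proof of Theorem \ref{thm2}}

\subsection{Energy estimates}
We consider \eqref{SN} on $\T^d$ with $Q=\nabla^2$, and write
$\langle f\rangle$ for the mean of $f$. In this section
\[
\cE=\|Z\|_{H^3},\qquad
\cD=\|\nabla v\|_{H^3}+\|\nabla n\|_{H^2}+\|\tau\|_{H^3}.
\]
Since $H^3$ is an algebra, $\cE(0)\lesssim\cE_0$. Suppose that $\cE\le\delta$
on $[0,T]$, with $\delta$ small. Then \eqref{F} and \eqref{analytic} give
$\|F\|_{H^2}+\|v\cdot\nabla v\|_{H^2}\lesssim\cE\cD$. The Leibniz rule gives
\[
\|[\nabla^2,v\cdot\nabla]U\|\lesssim\|\nabla v\|_{W^{1,\infty}}\|U\|_{H^2}
\lesssim\cE\cD.
\]
Hence $\cR_Q\lesssim\cE\cD$. Moreover $E_Q\lesssim\|\nabla^3(n,v)\|$ by
Poincar\'e's inequality. Using Young's inequality, we obtain
\begin{align*}
\dt E_Q^2+\mu\|\nabla^3(n,v)\|^2&\le C\|\nabla^3\tau\|^2+C\delta^2\cD^2,\\
\dt\|\nabla^3\tau\|^2+b\|\nabla^3\tau\|^2&\le C\delta^2\cD^2,\\
\dt\|\nabla^3v\|^2+\mu\|\nabla^4v\|^2
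&\le C\|\nabla^3(n,\tau)\|^2+C\delta^2\cD^2.
\end{align*}
The first two lines come from \eqref{e1} and \eqref{e3}. For the third, test
the velocity equation with $-\Delta^3v$. We also have
$\dt\langle\tau\rangle=-b\langle\tau\rangle$. For a small fixed
$\varepsilon>0$, put
\[
\cL=E_Q^2+\varepsilon\|\nabla^3v\|^2
+\varepsilon^{-1}\big(\|\nabla^3\tau\|^2+\langle\tau\rangle^2\big).
\]
Adding the inequalities with these weights and using Poincar\'e's inequality,
we get
\[
\dt\cL+c\cD^2\le C\delta^2\cD^2,\qquad
\cL\approx\|\nabla(n,v)\|_{H^2}^2+\|\tau\|_{H^3}^2\lesssim\cD^2.
\]
For $\delta$ small and a new $c>0$, it follows that
$\dt\cL+2c\cL+c\cD^2\le0$. Thus
\begin{equation}\label{exp}
e^{2ct}\cL(t)+c\int_0^te^{2ct'}\cD^2\,dt'\lesssim\cE_0^2,\qquad
\int_0^t\cD\,dt'\lesssim\cE_0,
\end{equation}
where the second bound follows from the first by the Cauchy--Schwarz
inequality.

\subsection{Bootstrap argument}
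To control $\cE$, it remains to bound $\|\nabla^3\theta\|$ and the means of
$n,\theta,v$. The linear terms in the equations for $n,\theta,v$ have mean
zero, and $\langle v\cdot\nabla f\rangle=-\langle f\dv v\rangle$. Together
with \eqref{e3}, this gives
\[
\dt\Big(\|\nabla^2(\theta,\nabla\theta)\|
+|\langle n\rangle|+|\langle\theta\rangle|+|\langle v\rangle|\Big)
\le C\cE\cD\le C\delta\cD.
\]
By \eqref{exp}, $\cE\le C_0\cE_0$ on $[0,T]$. For small $c_0$, the solution of
\eqref{SN} is therefore global, and these bounds hold on $\R^+$.

Subsection \ref{limit} now provides a solution $Z\in L^\infty(\R^+;H^3)$ of
\eqref{S}. It satisfies \eqref{exp} by weak lower semicontinuity. It is unique
because $\|\nabla^2v\|_{L^\infty}\lesssim\cD$ here as well. Conservation of
momentum gives $\langle\rho v\rangle=0$, so
\[
\langle\rho\rangle\,|\langle v\rangle|
=\big|\big\langle\rho\,(v-\langle v\rangle)\big\rangle\big|
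\lesssim\|\nabla v\|.
\]
Hence $\|(v,\tau)\|_{H^3}\lesssim\sqrt{\cL}\lesssim\cE_0e^{-ct}$ and
$\|v\|_{H^4}\lesssim\cD\in L^2(\R^+)$.

It remains to prove continuity in time. Since $v\in L^2(H^4)$ and
$\partial_tv\in L^2(H^2)$, we have $v\in C(\R^+;H^3)$. The function
$f=\nabla^3z$ is bounded and weakly continuous in $L^2$, and
$\|D_tf\|\lesssim\cD+\cR_Q\in L^1(\R^+)$. Let $f^\epsilon$ be its
mollification in $x$. As $v$ is Lipschitz, Friedrichs' commutator lemma
\cite[Lemma II.1]{DL} states that
$v\cdot\nabla f^\epsilon-(v\cdot\nabla f)^\epsilon\to0$ in $L^1(0,T;L^2)$.
Thus $D_tf^\epsilon\to D_tf$ in that space. The $L^2$ estimate for the
transport equation then shows that $(f^\epsilon)$ is Cauchy in $C([0,T];L^2)$.
So $z\in C(\R^+;H^3)$. The same holds for $(P,\eta)$, which is polynomial in
$(n,\theta)$. Theorem \ref{thm2} is proved. \qed

\subsection{Necessity of the condition on the sound speed}
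The following fact is not used in the proofs above.

\begin{proposition}\label{necessary}
Let $\bar\kappa\le0$. There are no constants $c_0,C_1>0$ such that all data as
in Theorem \ref{thm2} generate a global solution in the stated class with
$\|v(t)\|_{H^3}\le C_1e^{-C_1t}$.
\end{proposition}

\begin{proof}
Suppose that such constants exist. After lowering $\bar\rho$ slightly and
halving $c_0$, we may assume $\bar\kappa<0$. For small $h>0$, take
\[
v_0=0,\qquad\tau_0=0,\qquad\rho_0=\bar\rho+h\cos2\pi x_1,\qquad
\eta_0=\bar\eta\rho_0/\bar\rho.
\]
Then $\tau=0$ and $\eta=\bar\eta\rho/\bar\rho$ for all time. So $(\rho,v)$
solves the barotropic Navier--Stokes equations with pressure
$\Pi(\rho)=P(\rho)+q(\bar\eta\rho/\bar\rho)$, and
$\Pi'(\bar\rho)=\bar\kappa/\bar\rho<0$.

Since $\int_0^\infty\|v\|_{H^3}\,dt\le1$, the continuity equation bounds
$\rho$, $1/\rho$ and $\|\nabla\rho\|$ uniformly in $t$ and $h$. Hence
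$\partial_t\rho\in L^1(\R^+;L^2)$, and $\rho(t)$ has a limit $\rho_\infty$ in
$L^2$. Testing the equations with $\rho-\bar\rho$ and $v$ gives
\[
\dt\big(\|\rho-\bar\rho\|^2+\|\sqrt\rho\,v\|^2\big)+2\mu\|\nabla v\|^2
\le C\|\rho-\bar\rho\|\,\|\nabla v\|,
\]
so $\|v(t)\|\le Che^{Ct}$. Interpolating with the assumed $H^3$ bound and
using dominated convergence, we find
$\int_0^\infty\|\nabla v\|_{L^\infty}\,dt\to0$ as $h\to0$. For small $h$, the
density therefore stays in a closed interval around $\bar\rho$ on which
$\Pi'<0$.

Integrate the momentum equation over $(t,t+1)$ and let $t\to\infty$. This
gives $\nabla\Pi(\rho_\infty)=0$. So $\rho_\infty$ is constant, and it equals
$\bar\rho$ by conservation of mass. Define $H$ by $\rho H''=\Pi'$ and
$H(\bar\rho)=H'(\bar\rho)=0$. The energy
$\int(\frac12\rho|v|^2+H(\rho))\,dx$ is nonincreasing and negative at $t=0$,
yet it tends to $0$. This is a contradiction.
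\end{proof}

\end{document}
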